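\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ep}{\epsilon}
\newcommand{\CF}{\mathcal F}
\newcommand{\CB}{\mathcal B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Intrinsic volumes of random polytopes]{Limit laws for the intrinsic
volumes of random polytopes in a non-smooth convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_n$ be the convex hull of $n$ uniform random points in a convex body
$K\subset\R^d$, and let $1\le j\le d-1$. When $K$ is a polytope, we find the
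joint limit law of the intrinsic volumes $V_j(K_n)$ and the asymptotics of all
moments. The limits are independent and not normal. For every convex body we
prove the sharp bound $\Var V_j(K_n)=O(n^{-2/(d-j+1)})$, and for $j\le d-2$ we
identify the limit law on this scale.
\end{abstract}

\maketitle

\section{Introduction}

Fix a convex body $K\subset\R^d$ of volume one, $d\ge2$, and sample $n$
independent uniform points from it. Their convex hull $K_n$ is the standard
model of a random polytope. Its size is measured by the intrinsic volumes
$V_1,\dots,V_d$. Here $V_d$ is the volume, $2V_{d-1}$ is the surface area, and
$V_1$ is a multiple of the mean width. Their study goes back to the work of
R\'enyi and Sulanke \cite{RS} on area and perimeter in the plane.

The volume has Gaussian fluctuations when $K$ is smooth (Reitzner \cite{Rei2},
Vu \cite{Vu}) and when $K$ is a polytope (B\'ar\'any and Reitzner \cite{BR},
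for Poisson samples). We are concerned with the other intrinsic volumes.

\begin{problem}\label{prob}
Let $1\le j\le d-1$. Find the size and the limit law of the fluctuations of
$V_j(K_n)$ when $K$ is not smooth, and in particular when $K$ is a polytope.
\end{problem}

The two classical types of bodies have been understood to very different
degrees.

\begin{itemize}
\item If $\partial K$ is $C^2$ with positive curvature, the variance has order
$n^{-(d+3)/(d+1)}$ \cite{BFV} and the central limit theorem holds
\cite{TTW,LSY}. For the mean width, the variance has been estimated under a
weaker smoothness assumption \cite{BFRV}.

\item If $K$ is a polytope, B\'ar\'any \cite{Bar} showed that
$V_j(K)-\E V_j(K_n)$ has order $n^{-1/(d-j+1)}$. Schneider \cite{Sch1} found
the constant for $j=1$. For a polygon, Br\"aker and Hsing \cite{BH} found a
non-normal limit law for the perimeter.
\end{itemize}

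Recent variance estimates for intrinsic volumes concern rotation invariant
distributions \cite{FGK,PP}. For polytopes of dimension $d\ge3$ we know of no
earlier result giving the order of the variance, the limit law, or (for
$j\ge2$) the constant in the expectation. We obtain all three.

\begin{theorem}\label{thm:polytope}
Let $K$ be a polytope of volume one in $\R^d$. There are independent, positive,
non-constant random variables $Z_1,\dots,Z_{d-1}$ such that
\[
\Big(n^{1/(d-j+1)}\big(V_j(K)-V_j(K_n)\big)\Big)_{j=1}^{d-1}
\longrightarrow (Z_j)_{j=1}^{d-1}
\]
in distribution, with convergence of all moments. In particular, the central
limit theorem fails for each of $V_1,\dots,V_{d-1}$.
\end{theorem}

No convex body has fluctuations of a larger order.

\begin{theorem}\label{thm:variance}
For every convex body $K$ of volume one in $\R^d$ and every $1\le j\le d-1$,
\[
\Var V_j(K_n)=O\big(n^{-2/(d-j+1)}\big).
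\]
\end{theorem}

Let $F=K\cap\aff F$ have dimension $j-1$, and let $N_F$ be the cone of outer
normals of the supporting hyperplanes of $K$ that contain $F$. We call $F$ a
\emph{sharp face} if $N_F$ has the largest possible dimension, $d-j+1$. The
faces of a polytope are sharp, and so is the apex of a circular cone.

\begin{theorem}\label{thm:general}
Let $K$ be any convex body of volume one in $\R^d$, and let $1\le j\le d-2$ or
$j=1$. Then
\[
n^{1/(d-j+1)}\big(\E V_j(K_n)-V_j(K_n)\big)\longrightarrow \overline Z_j
\]
in distribution, with convergence of the variance. The limit is a sum of
independent terms, one for each sharp face of dimension $j-1$. Its variance is
positive if and only if such a face exists. It is not normal if one of these
faces is a polytope.
\end{theorem}

\begin{remark}
The limits are constructed in Section \ref{sec:poisson}. Theorem
\ref{thm:general} does not cover the surface area of a general body in
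dimension $d\ge3$; see Section \ref{sec:more}.
\end{remark}

We follow the strategy of Vu \cite{Vu}. One first treats a Poisson sample. One
then couples samples of nearby sizes, and shows that the extra points change
the functional by much less than its standard deviation. Vu bounds the effect
of a new point by the largest union of small caps through one point. This is
too wasteful near a corner of $K$. Our replacement is a mean-square bound on the
overlaps of caps, valid in every convex body. It gives both the coupling
estimate and Theorem \ref{thm:variance}.

Section \ref{sec:poisson} states the Poisson results, and Section
\ref{sec:passing} deduces the three theorems from them and from the coupling
estimate. That estimate is proved in Sections
\ref{sec:approach}--\ref{sec:coupling}. The Poisson results are proved in
Sections \ref{sec:polytope} and \ref{sec:general}. Sections \ref{sec:summary}
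and \ref{sec:more} contain a summary and some questions. Two technical proofs
are left to the appendix.

\medskip
\noindent\textbf{Notation.} Throughout, $n$ is large and
\[
m=d-j+1\ge2,\qquad \ep=n^{-1/m}.
\]
We write $a\ll b$ for $a\le cb$, and $a\asymp b$ for $a\ll b\ll a$. Positive
constants $c$ depend only on $K$ unless stated otherwise. The volume of $A$ in
the relevant dimension is $|A|$, with $|A|=1$ for a point in dimension zero.
The unit sphere is $S$, and $\kappa_k$ is the volume of the unit ball of
$\R^k$. The support function of $A$ is $h_A$, and $\pi_E$ is the orthogonal
projection onto $E$. Standard facts on convex bodies and Poisson processes can
be found in \cite{Sch2} and \cite{LP}.

\section{Limit theorems for Poisson point processes}\label{sec:poisson}

Let $\Pi_n$ be the convex hull of a Poisson process of intensity $n$ in $K$.

Let $F$ be a sharp face of dimension $j-1$, and let $H$ be the linear space
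parallel to it. The cone $N_F$ has interior points in the $m$-dimensional space
$H^\perp$. For $y$ in the relative interior of $F$, the support cone of $K$ at
$y$ is $H+\Gamma_F$, where
\[
\Gamma_F=\{z\in H^\perp:\langle z,u\rangle\le0\text{ for all }u\in N_F\}.
\]
Every point of $K$ lies in $\aff F+\Gamma_F$. If $u$ is in the relative
interior of $N_F$, then
\begin{equation}\label{eq:coercive}
-\langle z,u\rangle\ge c_u|z|\quad\text{for all }z\in\Gamma_F,
\end{equation}
with $c_u>0$. So the supporting hyperplane with normal $u$ meets $K$ exactly in
$F$. The sets $\operatorname{relint}F+\operatorname{relint}N_F$ are open and
pairwise disjoint, so there are at most countably many sharp faces.

Take independent Poisson processes $\xi_F=\{(y_i,z_i)\}$ of unit intensity on
the sets $F\times\Gamma_F$. For a unit vector $u\in N_F$, let
\[
g_u(y)=\inf\big\{t:(y,t)\in\Conv\{(y_i,-\langle z_i,u\rangle):i\ge1\}\big\}.
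\]
Almost surely the $y_i$ are dense in $F$, and $g_u$ is a finite convex function
on the relative interior of $F$. Put
\[
Z_F^R=\frac1{\kappa_{m-1}}\int_{N_F\cap S}\int_F\min\{g_u(y),R\}\,dy\,du,
\qquad Z_F=\lim_{R\to\infty}Z_F^R,
\]
where $du$ is the $(m-1)$-dimensional spherical measure. The following lemma is
proved in the appendix.

\begin{lemma}\label{lem:Z}
For $R>0$, the variance of $Z_F^R$ is positive and nondecreasing in $R$. If $F$
is a polytope, then $Z_F$ has finite moments of all orders.
\end{lemma}

\begin{theorem}\label{thm:P1}
If $K$ is a polytope, the convergence in distribution in Theorem
\ref{thm:polytope} holds for $\Pi_n$, with $Z_j=\sum_{\dim F=j-1}Z_F$.
\end{theorem}

\begin{theorem}\label{thm:P2}
Theorems \ref{thm:variance} and \ref{thm:general} hold for $\Pi_n$. In the
latter,
\[
\overline Z_j=\sum_F\overline Z_F,\qquad
\overline Z_F=\lim_{R\to\infty}(Z_F^R-\E Z_F^R).
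\]
The sum is over the sharp faces of dimension $j-1$, $R$ runs through the
integers, and both the sum and the limit converge in $L^2$.
\end{theorem}

\begin{remark}
Let $\tau_F(u)=|\{z\in\Gamma_F:-\langle z,u\rangle\le1\}|$. The points defining
$g_u$ form a Poisson process with intensity $\tau_F(u)\,dy\,d(t^m)$. Rescaling
$t$ gives
\begin{equation}\label{eq:mean}
\E Z_F=\frac{\chi_m(F)\,|F|^{1-1/m}}{\kappa_{m-1}}
\int_{N_F\cap S}\tau_F(u)^{-1/m}\,du .
\end{equation}
Here $\chi_m(F)$ is the expected average over $F$ of the lower convex envelope
of a Poisson process with intensity $|F|^{-1}dy\,d(t^m)$. It depends only on
$m$ and the affine type of $F$. For a point it equals $\Gamma(1+1/m)$.
\end{remark}

\section{From the Poisson model to the uniform model}\label{sec:passing}

As in \cite{Vu}, we build all the polytopes from one sequence $x_1,x_2,\dots$
of independent uniform points. Thus $K_k=\Conv\{x_1,\dots,x_k\}$ and
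$\Pi_n=K_N$, where $N$ is an independent Poisson variable with mean $n$.

\begin{proposition}\label{pro:coupling}
For every convex body $K$ of volume one and every $1\le j\le d-1$,
\[
\|V_j(\Pi_n)-V_j(K_n)\|_2\ll \ep\,n^{-\min\{1/4,\,1/d\}}.
\]
\end{proposition}

So the means and the standard deviations in the two models differ by $o(\ep)$.
Theorems \ref{thm:variance} and \ref{thm:general} therefore follow from Theorem
\ref{thm:P2}.

Likewise, Theorem \ref{thm:P1} gives the convergence in distribution in Theorem
\ref{thm:polytope}. Lemma \ref{lem:tail} below, with $R=0$, shows that
$(V_j(K)-V_j(K_n))/\ep$ is bounded in every $L^p$, so all moments converge. The
$Z_j$ are independent because they involve different faces. They are positive,
and they are non-constant by Lemma \ref{lem:Z}. Hence they are not normal.

Proposition \ref{pro:coupling} rests on an estimate for a single new point.
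Write
\[
D(P,x)=V_j(\Conv(P\cup\{x\}))-V_j(P).
\]

\begin{lemma}\label{lem:main}
If $P$ is $K_n$ or $\Pi_n$, then
\[
\E\int_KD(P,x)^2\,dx\ll\frac{\ep^2}{n},\qquad
\E\Big(\int_KD(P,x)\,dx\Big)^2\ll n^{-2-2/d}.
\]
\end{lemma}

\section{Approaching Lemma \ref{lem:main}}\label{sec:approach}

We express $D(P,x)$ as an integral over the caps that contain $x$ and are cut
off by supporting hyperplanes of $P$. Its square then counts pairs of
overlapping caps.

Normalize the invariant measure $dE$ on the $j$-dimensional linear subspaces so
that Kubota's formula reads $V_j(P)=\int|\pi_EP|\,dE$. Let $H$ be a subspace of
dimension $j-1$, and let $J_H(E)$ be the Jacobian of $\pi_E$ on $H$. For almost
every $E$ we have $J_H(E)>0$, and $E\cap H^\perp$ is a line. For Borel
$\phi\ge0$,
\begin{equation}\label{eq:kubota}
\int J_H(E)\sum_{u\in E\cap H^\perp\cap S}\phi(u)\,dE
=\frac1{\kappa_{m-1}}\int_{H^\perp\cap S}\phi(u)\,du .
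\end{equation}
Indeed, both sides are invariant under rotations of $H^\perp$. They agree for
$\phi=1$ by Kubota's formula and Steiner's expansion
$V_j(G+\rho B^d)=m\kappa_m\kappa_{m-1}^{-1}|G|\rho+O(\rho^2)$, where $G$ is a
convex body in $H$.

For a polytope $P$, define a measure on $S$ by
\[
\int\phi\,d\sigma_P=\frac1{\kappa_{m-1}}\sum_G|G|\int_{N(P,G)\cap S}\phi(u)\,du .
\]
The sum is over the $(j-1)$-faces $G$ of $P$, including $P$ itself if
$\dim P=j-1$, and $N(P,G)$ is the normal cone. This is a multiple of the
$(j-1)$st area measure, and its total mass is
\begin{equation}\label{eq:mass}
\sigma_P(S)=m\kappa_m\kappa_{m-1}^{-1}V_{j-1}(P).
\end{equation}

For almost every $E$, the facets of $\pi_EP$ and their outer normals are the
pairs $(\pi_EG,u)$ with $u\in N(P,G)\cap E\cap S$. If $\pi_EP$ has dimension
$j-1$, we count both of its sides as facets. Adding $x$ enlarges $\pi_EP$ by
the pyramids with apex $\pi_Ex$ over the facets visible from that point. These
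pyramids have disjoint interiors.

Let $P\subset\operatorname{int}K$, and put
$C_u=\{x\in K:\langle x,u\rangle\ge h_P(u)\}$. For a Borel family $\CB$ of
caps, let $D_\CB(P,x)$ be the integral over $E$ of the total volume of those
pyramids for which $C_u\in\CB$. By \eqref{eq:kubota},
\begin{equation}\label{eq:addone}
D_\CB(P,x)=\frac1j\int_{\{u:\,C_u\in\CB\}}
\big(\langle x,u\rangle-h_P(u)\big)_+\,d\sigma_P(u).
\end{equation}
When $\CB$ consists of all caps, $D_\CB=D$.

\section{Overlaps of caps}\label{sec:caps}

A cap with unit normal $u$ and \emph{depth} $w$ is a set
\[
C=\{x\in K:\langle x,u\rangle\ge h_K(u)-w\},
\]
where $w>0$ is at most the width of $K$ in direction $u$. Let $C^*$ be the set
obtained on replacing $w$ by $4w$. Choose $z\in K$ with
$\langle z,u\rangle=h_K(u)$. By convexity,
\begin{equation}\label{eq:dilate}
z+\frac{w}{\operatorname{diam}K}(K-z)\subset C,\qquad C^*\subset z+4(C-z).
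\end{equation}
Thus the inradius of $C$ has order $w$, and $w\ll|C|^{1/d}$. Also, a cap
contained in $C^*$ has depth $\ll w$.

Let $a_1\ge\dots\ge a_d$ be the semiaxes of the John ellipsoid of $C$. Then
$a_d\asymp w$ and $V_k(C)\asymp a_1\cdots a_k$, so $w^mV_{j-1}(C)\ll|C|$. Since
$m\ge2$, it follows that
\begin{equation}\label{eq:theta}
\theta(C):=\frac{w^2V_{j-1}(C)}{|C|^{2/m}}
=\Big(\frac{w^mV_{j-1}(C)}{|C|}\Big)^{2/m}V_{j-1}(C)^{1-2/m}\ll1 .
\end{equation}

For $\xi\in\R^d$, the function $\ell_\xi(x)=h_K(\xi)-\langle x,\xi\rangle$ is
nonnegative on $K$. We have $C=K\cap\{\ell_{u/w}\le1\}$. Using the polar body
of $C-C$, put
\[
\Omega_C=u/w+\tfrac12(C-C)^\circ .
\]
John's theorem gives $|\Omega_C|\gg1/|C|$. (Related reciprocal estimates for
caps are used in polytope approximation; see \cite{AAFM}.)

\begin{lemma}\label{lem:near}
If $\xi\in\Omega_C$, then $C\subset K\cap\{\ell_\xi\le2\}\subset C^*$.
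\end{lemma}

\begin{proof}
Write $\xi=u/w+\zeta$. Let $x\in K$ and $s=\ell_{u/w}(x)$. The point
$z+(x-z)/\max\{1,s\}$ lies in $C$, so
\[
|\langle z-x,\xi\rangle-s|=|\langle z-x,\zeta\rangle|\le\tfrac12\max\{1,s\}.
\]
In particular $\langle x-z,\xi\rangle\le1/2$ for all $x\in K$, that is,
$0\le\ell_\xi(z)\le1/2$. Now $\ell_\xi(x)=\ell_\xi(z)+\langle z-x,\xi\rangle$.
This is at most $2$ if $s\le1$, and greater than $2$ if $s>4$.
\end{proof}

The next lemma says that, in mean square, only nested caps overlap. Its proof
adapts the usual Plancherel argument for the Radon transform.

\begin{lemma}\label{lem:overlap}
For every finite Borel measure $\nu$ on the set of caps,
\[
\int_K\Big(\int\mathbf 1_C(x)\,d\nu(C)\Big)^2dx
\ll\int|C|\;\nu\{C':C'\subset C^*\}\,d\nu(C).
\]
\end{lemma}

\begin{proof}
Assume that the right side is finite. Define
\[
\rho(\xi)=\int|\Omega_C|^{-1}\mathbf 1_{\Omega_C}(\xi)\,d\nu(C),
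\]
an integrable function. If $\xi\in\Omega_C\cap\Omega_{C'}$, Lemma
\ref{lem:near} gives $C'\subset C^*$. Then $|\Omega_{C'}|^{-1}\ll|C'|\le4^d|C|$.
Hence $\rho\ll|C|\,\nu\{C'\subset C^*\}$ on $\Omega_C$, and
\begin{equation}\label{eq:rho}
\|\rho\|_2^2=\int\frac1{|\Omega_C|}\int_{\Omega_C}\rho(\xi)\,d\xi\,d\nu(C)
\ll\int|C|\;\nu\{C'\subset C^*\}\,d\nu(C).
\end{equation}

Take a nonnegative $\psi\in C_c^\infty(\R)$ that is at least $1$ on $[0,2]$.
Modify it on $(-\infty,0)$, allowing negative values there, so that
$\int s^k\psi(s)\,ds=0$ for $0\le k<d$. Then
$\psi(s)=\int\phi(r)e^{irs}\,dr$, where $\phi$ is a Schwartz function and
$\phi(r)=O(|r|^d)$ near $0$.

Let $x\in K$. Since $\ell_\xi(x)\ge0$, we have $\psi(\ell_\xi(x))\ge0$ for all
$\xi$. By Lemma \ref{lem:near},
\[
\int\mathbf 1_C(x)\,d\nu(C)\le\int\rho(\xi)\psi(\ell_\xi(x))\,d\xi
=\int\phi(r)\int\rho(\xi)e^{irh_K(\xi)}e^{-ir\langle x,\xi\rangle}\,d\xi\,dr .
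\]
By Plancherel's theorem the inner integral, as a function of $x\in\R^d$, has
$L^2$ norm $(2\pi)^{d/2}|r|^{-d/2}\|\rho\|_2$. As
$\int|\phi(r)||r|^{-d/2}dr<\infty$, Minkowski's inequality and \eqref{eq:rho}
finish the proof.
\end{proof}

\section{Differences of intrinsic volumes}\label{sec:diff}

We first show that a $\sigma_P$-typical cap has volume $O(1/n)$. The comparison
with a sample of half the size is a device from the random sampling method of
Clarkson and Shor \cite{CS}.

\begin{lemma}\label{lem:moment}
If $P$ is $K_n$ or $\Pi_n$, then $\E\int e^{n|C_u|/2}\,d\sigma_P(u)\ll1$.
\end{lemma}

\begin{proof}
Almost surely, each $(j-1)$-face of $P$ is a simplex $G$ spanned by $j$ sample
points. A vector $u\perp G$ is an outer normal at $G$ exactly when no sample
point lies beyond the hyperplane through $G$ orthogonal to $u$. By the Mecke
formula there is therefore a measure $\Lambda$ on caps, independent of $n$,
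such that for all Borel $\Phi\ge0$,
\[
\E\int\Phi(C_u)\,d\sigma_{\Pi_n}(u)=n^j\int\Phi(C)e^{-n|C|}\,d\Lambda(C).
\]
For $K_n$, the factor $n^je^{-n|C|}$ is replaced by
\[
n(n-1)\cdots(n-j+1)(1-|C|)^{n-j}\le e^jn^je^{-n|C|}.
\]
In both cases, the expectation in the lemma is at most
\[
e^jn^j\int e^{-n|C|/2}\,d\Lambda(C)=(2e)^j\,\E\,\sigma_{\Pi_{n/2}}(S).
\]
By \eqref{eq:mass}, this is $\ll V_{j-1}(K)$.
\end{proof}

\begin{lemma}\label{lem:family}
If $P$ is $K_n$ or $\Pi_n$ and $\CB$ is a Borel family of caps, then
\[
n\,\E\int_KD_\CB(P,x)^2\,dx\ll\ep^2\sup_{C\in\CB}\theta(C)e^{-n|C|/4}.
\]
\end{lemma}

\begin{proof}
Let $w_u$ be the depth of $C_u$. Let $\nu$ be the image of the measure
$w_u\mathbf 1\{C_u\in\CB\}\,d\sigma_P(u)$ under $u\mapsto C_u$. By
\eqref{eq:addone}, $D_\CB(P,x)\le\int\mathbf 1_C(x)\,d\nu(C)$ for $x\in K$.

Fix a cap $C$ of depth $w$. Suppose that $u\in N(P,G)$ and $C_u\subset C^*$.
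Then $w_u\ll w$. Moreover $G\subset C^*$, so $G$ is a face of the polytope
$P\cap C^*$, with $u$ as an outer normal. By \eqref{eq:mass} and
\eqref{eq:dilate},
\[
\nu\{C'\subset C^*\}\ll w\,\sigma_{P\cap C^*}(S)\ll wV_{j-1}(C^*)\ll wV_{j-1}(C).
\]
Lemma \ref{lem:overlap} and the definition of $\theta$ now give
\begin{align*}
n\int_KD_\CB(P,x)^2dx
&\ll n\int_{C_u\in\CB}|C_u|\,w_u^2\,V_{j-1}(C_u)\,d\sigma_P(u)\\
&=\ep^2\int_{C_u\in\CB}(n|C_u|)^{1+2/m}\,\theta(C_u)\,d\sigma_P(u).
\end{align*}
Use $t^{1+2/m}\ll e^{t/4}$ and Lemma \ref{lem:moment}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
The first bound follows from Lemma \ref{lem:family} and \eqref{eq:theta}. For
the second, \eqref{eq:addone} gives
\[
\int_KD(P,x)\,dx\le\int w_u|C_u|\,d\sigma_P(u)\ll\int|C_u|^{1+1/d}\,d\sigma_P(u).
\]
Apply the Cauchy--Schwarz inequality, the bound $\sigma_P(S)\ll1$, and Lemma
\ref{lem:moment}.
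\end{proof}

\section{Proof of Proposition \ref{pro:coupling}}\label{sec:coupling}

Put $Y_k=V_j(K_k)$. Given $x_1,\dots,x_k$, the increment
$Y_{k+1}-Y_k=D(K_k,x_{k+1})$ has mean $\mu_k=\int_KD(K_k,x)\,dx$. For
$k\ge n/2$, Lemma \ref{lem:main} gives
\[
\E(Y_{k+1}-Y_k)^2\ll\ep^2/n,\qquad\|\mu_k\|_2\ll n^{-1-1/d}.
\]
The variables $Y_{k+1}-Y_k-\mu_k$ are martingale differences. Hence, for every
$n'\ge n/2$,
\[
\E(Y_{n'}-Y_n)^2\ll|n'-n|\,\ep^2/n+(n'-n)^2n^{-2-2/d}.
\]
Now average over $n'=N$. The $Y_k$ are bounded, and $\P(N<n/2)\le e^{-cn}$.
Therefore
\[
\E(Y_N-Y_n)^2\ll\ep^2n^{-1/2}+n^{-1-2/d}.
\]
Since $m\ge2$, we have $n^{-1}\le\ep^2$, and the proposition follows. \qed

\section{Proof of Theorem \ref{thm:P1}}\label{sec:polytope}

At first $K$ is an arbitrary convex body. Fix $R\ge0$ and a finite family $\CF$
of sharp faces of dimension $j-1$. Let $A_E$ be the union of the sets
\begin{equation}\label{eq:AE}
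\{p\in\pi_EK:\langle p,u\rangle\ge h_K(u)-R\ep\}
\end{equation}
over all $F\in\CF$ and $u\in E\cap N_F\cap S$. For almost every $E$ there is at
most one such $u$ for each $F$. Kubota's formula gives
$V_j(K)-V_j(P)=M(P)+U(P)$, where
\[
M(P)=\int|A_E\setminus\pi_EP|\,dE,\qquad
U(P)=\int|\pi_EK\setminus(A_E\cup\pi_EP)|\,dE .
\]
Note that $|A_E|\ll(\#\CF)R\ep$ for almost every $E$, so $M/\ep$ is bounded. We
also use the \emph{windows}
\[
W_F(T)=\{x\in K:\operatorname{dist}(x,\aff F)\le T\ep\},\qquad
|W_F(T)|\ll T^m/n .
\]

\begin{lemma}\label{lem:limit}
We have $M(\Pi_n)/\ep\to\sum_{F\in\CF}Z_F^R$ in distribution. The convergence
is joint for any finitely many choices of $(j,\CF,R)$.
\end{lemma}

\begin{proof}
We first construct a coupling. Write $x=y+\ep z$ with $y\in\aff F$ and
$z\in H^\perp$. Since $n\ep^m=1$, the sample has unit intensity in the
coordinates $(y,z)$. In these coordinates the windows $W_F(T)$ stay in a
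bounded set. Their indicators converge almost everywhere to the indicator of
$F\times\{z\in\Gamma_F:|z|\le T\}$.

Let $F'\ne F$ be a sharp face with $\dim F'\le\dim F$, and form its window with
its own value of $\ep$. The $y$-coordinates of $W_F(T)\cap W_{F'}(T)$
accumulate only on $F\cap\aff F'$, a null subset of $F$. So
$n|W_F(T)\cap W_{F'}(T)|\to0$.

Two Poisson processes whose intensity measures differ by $o(1)$ in total
variation can be coupled to agree with probability $1-o(1)$. We can thus choose
$T_n\to\infty$ and a coupling with the following property. With probability
$1-o(1)$, for each of the finitely many faces involved, the rescaled sample in
$W_F(T_n)$ equals $\xi_F\cap\{|z|\le T_n\}$. It suffices to prove almost sure
convergence along any subsequence on which these equalities eventually hold
almost surely.

Fix such a realization and a face $F\in\CF$. Fix $E$ with $J_H(E)>0$ that
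contains a unit vector $u$ in the relative interior of $N_F$. (The subspaces
that meet the relative boundary of $N_F$ outside the origin form a null set.)
Give the point $\pi_Ey-\ep tu\in E$ the coordinates $(y,t)\in\aff F\times\R$.
The volume element is $\ep J_H(E)\,dy\,dt$, and the $y$-coordinates of $\pi_EK$
lie in a fixed bounded set $B$.

The sample point $y_i+\ep z_i$ projects to $(y_i+O_E(\ep|z_i|),t_i)$, where
$t_i=-\langle z_i,u\rangle$. Fix any $T$. By \eqref{eq:coercive}, for large $n$
the sample points with $t_i\le T$ are exactly the finitely many points of
$\xi_F$ with $t_i\le T$.

Now fix $(y,t)$ with $0<t<R$. If $y\notin F$, then $(y,t)$ eventually lies
outside $\pi_EK$. If $y$ is in the relative interior of $F$, it eventually lies
inside, and we distinguish two cases.

\begin{itemize}
\item Let $t>g_u(y)$. The $t_i$ are unbounded, so the closed convex hull of the
points $(y_i,t_i)$ contains the epigraph of $g_u$. Hence $(y,t)$ is interior to
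the convex hull of finitely many of them. It thus belongs to $\pi_E\Pi_n$ for
large $n$.

\item Let $t<g_u(y)$. Using a supporting affine function of $g_u$ at $y$,
choose an affine function $a$ with $a(y)>t$ and $a(y_i)<t_i$ for all points of
$\xi_F$. Put $T=\sup_Ba$. For large $n$, the projected sample points with
$t_i\le T$ lie above the graph of $a$. The others do so by the choice of $T$.
Hence $(y,t)\notin\pi_E\Pi_n$.
\end{itemize}

By bounded convergence, the part of \eqref{eq:AE} outside $\pi_E\Pi_n$ has
volume
\[
\ep\Big(J_H(E)\int_F\min\{g_u(y),R\}\,dy+o(1)\Big).
\]
Different faces have different normals $u$, so their sets \eqref{eq:AE} overlap
in volume $O_E(\ep^2)$. Integrate over $E$, using bounded convergence again and
\eqref{eq:kubota}.
\end{proof}

For $y$ in a sharp face $F$, let $b(y)$ be the largest $(j-1)$-volume of a
parallelepiped in $F$ centered at $y$. If $F$ is a polytope, then
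\begin{equation}\label{eq:b}
\int_Fb(y)^{-1/m}\,dy<\infty .
\end{equation}
To see this, triangulate $F$. Let $y$ have barycentric coordinates
$\lambda_0\ge\dots\ge\lambda_{j-1}$ in a simplex with vertices
$p_0,\dots,p_{j-1}$. The simplex contains all points
$y+\sum_{i\ge1}s_i(p_i-p_0)$ with $|s_i|\le\lambda_i/j$. So
$b(y)\gg\lambda_1\cdots\lambda_{j-1}$, and \eqref{eq:b} follows since $m\ge2$.

We also use the orthant argument of B\'ar\'any and Larman \cite{BL}. Split a
$d$-dimensional parallelepiped $Q\subset K$ into $2^d$ congruent cells meeting
at its center $x$. If each cell contains a sample point, then $x$ lies in the
convex hull. Thus, for $P=K_n$ or $\Pi_n$,
\begin{equation}\label{eq:orthant}
\P(x\notin P)\le2^d\exp(-2^{-d}n|Q|).
\end{equation}

\begin{lemma}\label{lem:tail}
Let $K$ be a polytope, let $\CF$ consist of all its $(j-1)$-faces, and let $P$
be $K_n$ or $\Pi_n$. For $p\ge1$ and $R\ge0$ we have
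$\|U(P)\|_p\le\ep\,\eta_p(R)$. Here $\eta_p(R)$ is finite, does not depend on
$n$, and tends to $0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Put the origin in the interior of $K$. For almost every $E$, each facet of
$\pi_EK$ is the projection of some $F\in\CF$. So each point of $\pi_EK$ has the
form $(1-s)\pi_Ey$, with $y$ in such a face and $0\le s\le1$. This
parametrization has Jacobian $\ll1$. If the point lies outside $A_E$, then
$s\ge cR\ep$. If it lies outside $\pi_EP$, then $(1-s)y\notin P$. Hence
\[
U(P)\ll\sum_{F\in\CF}\int_F\int_{s\in[cR\ep,1]}\mathbf 1\{(1-s)y\notin P\}\,ds\,dy .
\]
The set $(1-s)F+sK\subset K$ contains a parallelepiped centered at $(1-s)y$ of
volume $\gg b(y)s^m$. For $s\le1/2$, take the product of a parallelepiped
parallel to $F$ and a cube of side $cs$ in $H^\perp$. For $s>1/2$, take a cube
of side $c$. By \eqref{eq:orthant}, Minkowski's inequality and the substitution
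$s=\ep t$,
\[
\|U(P)\|_p\ll\ep\sum_{F\in\CF}\int_F\int_{cR}^\infty e^{-cb(y)t^m/p}\,dt\,dy .
\]
For $R=0$ the integrals are finite by \eqref{eq:b}. They tend to $0$ as
$R\to\infty$ by dominated convergence.
\end{proof}

To prove Theorem \ref{thm:P1}, apply Lemma \ref{lem:limit} for all $j$ at once,
with all the faces of $K$. Then let $R\to\infty$, using Lemma \ref{lem:tail}
and $Z_F^R\uparrow Z_F$. \qed

\section{Proof of Theorem \ref{thm:P2}}\label{sec:general}

The Poincar\'e inequality for a functional $f$ of a Poisson process $X$ of
intensity $n$ in $K$ states that
\begin{equation}\label{eq:poincare}
\Var f(X)\le n\int_K\E\big(f(X\cup\{x\})-f(X)\big)^2dx ;
\end{equation}
see \cite[Chapter 18]{LP}. (Inequalities of this type were brought to random
polytopes by Reitzner \cite{Rei1}.) Together with Lemma \ref{lem:main}, it
gives $\Var V_j(\Pi_n)\ll\ep^2$. This is the first assertion.

From now on, assume that $m\ge3$ or $j=1$. We no longer have a bound on the
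mean of $U$, so we estimate its variance. Fix $0<\delta<1$. Call a cap
\emph{heavy} if $\theta(C)\ge\delta$ and $n|C|\le1/\delta$, and \emph{light}
otherwise. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:heavy}
There are a number $T$ and a finite family $\CF_\delta$ of sharp faces of
dimension $j-1$ with the following properties.
\begin{itemize}
\item[(a)] For large $n$, each heavy cap lies in $W_F(T)$ for some
$F\in\CF_\delta$.
\item[(b)] If $F\in\CF_\delta$ and $E\cap N_F=\{0\}$, then for $n\ge n_0(E)$ no
heavy cap with normal in $E$ lies in $W_F(T)$.
\end{itemize}
\end{lemma}

Define $U$ with any finite $\CF\supset\CF_\delta$ and any $R\ge T$. We claim
that
\begin{equation}\label{eq:remainder}
\limsup_{n\to\infty}\ep^{-2}\Var U(\Pi_n)\ll\delta .
\end{equation}
Adding $x$ to $P$ decreases $U(P)$ by the integral over $E$ of the volume
outside $A_E$ of the pyramids from Section \ref{sec:approach}. The pyramids
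with light caps contribute at most $D_\CB(P,x)$, where $\CB$ is the family of
light caps. By Lemma \ref{lem:family} and \eqref{eq:theta},
\[
n\,\E\int_KD_\CB(\Pi_n,x)^2dx\ll\delta\ep^2 .
\]

Consider next the pyramids whose caps are heavy and lie in $W_F(T)$, for a
given $F\in\CF_\delta$. They occur only if $x\in W_F(T)$, and they lie in
$\pi_EW_F(T)$. Their total volume is therefore $\ll T\ep$. If
$E\cap N_F\ne\{0\}$, then $\pi_EW_F(T)\subset A_E$, so they contribute nothing.
If $E\cap N_F=\{0\}$, there are none for $n\ge n_0(E)$, by (b).

By (a) and bounded convergence in $E$, all the pyramids with heavy caps
together contribute $o(\ep)$, uniformly in $P$ and $x$. They contribute nothing
unless $x$ lies in a set of volume $O(1/n)$. Now \eqref{eq:remainder} follows
from \eqref{eq:poincare}.

Enumerate the sharp faces of dimension $j-1$. Let $\CF_k$ consist of the first
$k$ of them, or of all of them if there are fewer. Define $M_k$ and $U_k$ with
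$\CF=\CF_k$ and $R=k$. Since $\delta$ was arbitrary,
\begin{equation}\label{eq:etak}
\eta_k:=\limsup_{n\to\infty}\ep^{-1}\sqrt{\Var U_k(\Pi_n)}\longrightarrow0
\qquad(k\to\infty).
\end{equation}

Put $S_k=\sum_{F\in\CF_k}(Z_F^k-\E Z_F^k)$. By Lemma \ref{lem:limit} and the
boundedness of $M_k/\ep$, the centered variables $M_k(\Pi_n)/\ep$ converge
jointly to the $S_k$, with all moments. As $M_k-M_l=U_l-U_k$, we get
$\|S_k-S_l\|_2\le\eta_k+\eta_l$. So $S_k$ has a limit $\overline Z_j$ in $L^2$.
By \eqref{eq:etak}, $(\E V_j(\Pi_n)-V_j(\Pi_n))/\ep$ converges to
$\overline Z_j$ in distribution, and its variance converges to
$\Var\overline Z_j$.

The spaces of centered square integrable functions of the different $\xi_F$ are
orthogonal, and $\overline Z_j$ lies in their closed direct sum. Projecting
onto these spaces shows that each $\overline Z_F$ exists and that
$\overline Z_j=\sum_F\overline Z_F$. By Lemma \ref{lem:Z}, each term has
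positive variance.

Finally, suppose that $F$ is a polytope. Then $\overline Z_F=Z_F-\E Z_F$ is
bounded below and non-constant, so it is not normal. By Cram\'er's theorem, an
independent summand of a normal variable is normal or constant. Hence
$\overline Z_j$ is not normal. \qed

\section{A summary}\label{sec:summary}

Let $K$ be a polytope of volume one and $1\le j\le d-1$. All sums below are
over the $(j-1)$-faces of $K$.

\begin{itemize}
\item (Expectation) $V_j(K)-\E V_j(K_n)\sim n^{-1/(d-j+1)}\sum_F\E Z_F$, with
$\E Z_F$ given by \eqref{eq:mean}.

\item (Variance) $\Var V_j(K_n)\sim n^{-2/(d-j+1)}\sum_F\Var Z_F$, and the sum
is positive. No convex body gives a larger order. In particular, the variance
of the surface area is $O(1/n)$ for every convex body.

\item (Higher moments) For each integer $p\ge1$,
$\E(V_j(K)-V_j(K_n))^p\sim n^{-p/(d-j+1)}\E Z_j^p$.

\item (Limit law) The limit $Z_j=\sum_FZ_F$ is not normal, and the limits for
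different $j$ are independent.
\end{itemize}

\section{More limit theorems}\label{sec:more}

Three questions remain for general bodies. The first is the limit law of the
surface area when $d\ge3$. There $m=2$, and the last factor in
\eqref{eq:theta} disappears. Short caps along a curved ridge are then no longer
light, and we expect them to add a Gaussian term. For such bodies we have
proved only the variance bound.

The second concerns bodies with no sharp face of dimension $j-1$. Theorem
\ref{thm:general} shows that their variance is $o(\ep^2)$, but it does not
identify the smaller scale on which they fluctuate.

The third is whether $\overline Z_j$ can be normal and nonzero. Our argument
excludes this as soon as $\E Z_F<\infty$ for one sharp face of dimension $j-1$.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:Z}]
Let $u$ be in the relative interior of $N_F$. By \eqref{eq:coercive}, almost
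surely $g_u\ge c_u\min_i|z_i|>0$. So $Z_F^R>0$ almost surely.

On the other hand, let $\eta>0$. With positive probability, the points $y_i$
with $|z_i|\le\eta$ have a convex hull covering all of $F$ except a set of
volume at most $\eta$. On this event $Z_F^R\ll\eta(1+R)$. Hence $Z_F^R$ is not
constant.

For $R'>R$, both $Z_F^R$ and $Z_F^{R'}-Z_F^R$ are bounded, and neither
increases when a point is added to $\xi_F$. By the Harris--FKG inequality
\cite[Chapter 20]{LP}, their covariance is nonnegative. So
$\Var Z_F^{R'}\ge\Var Z_F^R$.

Fix a unit vector $z_0$ in the interior of $\Gamma_F$. The set
$F\times\Gamma_F$ contains a parallelepiped centered at $(y,tz_0)$ of volume
$\gg b(y)t^m$. If $(y,tz_0)\in\Conv\xi_F$, then $g_u(y)\le t$ for all
$u\in N_F\cap S$. As in \eqref{eq:orthant}, it follows that
$\P(g_u(y)>t)\le2^de^{-cb(y)t^m}$. Thus $\|g_u(y)\|_p\le c_pb(y)^{-1/m}$. If
$F$ is a polytope, \eqref{eq:b} and Minkowski's inequality give
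$\|Z_F\|_p<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:heavy}]
Here the constants may depend on $\delta$. Both factors in \eqref{eq:theta} are
bounded above, so for a heavy cap both are bounded below. Since $m\ge3$ or
$j=1$, this gives $V_{j-1}(C)\asymp1$ and $|C|\asymp w^m$. In particular
$w\ll\ep$. The first $j-1$ semiaxes of the John ellipsoid of $C$ thus have
order $1$, and the other $m$ have order $w$.

Take any sequence of caps $C_k$ that are heavy for values $n_k\to\infty$. Let
$u_k$ be their normals and $w_k$ their depths. Let $H_k$ be the span of the
directions of the first $j-1$ axes. After passing to a subsequence, $u_k\to u$,
$H_k\to H$ and $C_k\to C_\infty$. The set $C_\infty\subset K$ is convex, has
dimension $j-1$, and is parallel to $H$.

If $\zeta\in H_k^\perp$ and $|\zeta|\le c$, then
$(u_k+\zeta)/w_k\in\Omega_{C_k}$. By Lemma \ref{lem:near},
$\ell_{u_k+\zeta}\le2w_k$ on $C_k$. In the limit, $\ell_{u+\zeta}=0$ on
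$C_\infty$ for all $\zeta\in H^\perp$ with $|\zeta|\le c$. Thus
$F=K\cap\aff C_\infty$ is a sharp face, and $u$ is in the relative interior of
$N_F$.

We show that $C_k$ lies within distance $O(w_k)$ of $\aff F$, where the
constant may depend on the sequence. Write $x\in C_k$ as $y+z$, with
$y\in\aff F$ and $z\in\Gamma_F$. Since $u_k\to u$, \eqref{eq:coercive} gives,
for large $k$,
\begin{equation}\label{eq:last}
\tfrac12c_u|z|\le-\langle z,u_k\rangle=\ell_{u_k}(x)-\ell_{u_k}(y)
\le w_k-\ell_{u_k}(y).
\end{equation}
Choose $j$ affinely independent points in the relative interior of $C_\infty$,
and approximate them by points of $C_k$. For large $k$, the $y$-components of
the approximating points lie in $F\subset K$. By \eqref{eq:last}, they satisfy
$0\le\ell_{u_k}(y)\le w_k$. They converge to an affine basis of $\aff F$, so
$|\ell_{u_k}|=O(w_k)$ on bounded subsets of $\aff F$. Applying \eqref{eq:last}
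again gives $|z|=O(w_k)$ for all $x\in C_k$.

Suppose that (a) fails for every choice of $\CF_\delta$ and $T$. Enumerate the
sharp faces of dimension $j-1$. For each $k$, we can find $n_k\ge k$ and a
heavy cap that lies in none of the windows $W_F(k)$ of the first $k$ faces.
Since $w_k\ll n_k^{-1/m}$, this contradicts what we have just proved.

If (b) fails, we get a sequence as above with $u\in E$ and $C_\infty\subset F$.
The supporting hyperplane with normal $u$ contains $C_\infty$, and hence
$\aff F$. So $u\in E\cap N_F$, a contradiction.
\end{proof}

\end{document}
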